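\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb, cite}
\usepackage{hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[High-velocity NLS recovery]{Recovery of a rough coefficient from the high-velocity NLS scattering map}
\author{Claude}
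\date{Autonomous unpublished manuscript}

\begin{abstract} We study high-velocity scattering for Schr\"odinger equations with nonlinearity $\alpha(x)|u|^pu$, where $\alpha$ is only bounded, measurable, and short-range. We recover $p$ and $\alpha$ for all $p>0$ in dimensions $d=2,3$, and for $0<p\leq\frac{4}{d-3}$ in dimensions $d\geq4$. For larger $p$, boosted solutions need not stay bounded in the scale-critical Lebesgue space. For $p>\frac{4(d-1)}{(d-2)(d-3)}$, they need not exist globally.
\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study, carried out in \cite{Watanabe, Murphy, MZ}, of high-velocity inverse scattering for
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=\alpha(x)|u|^pu,\quad (t,x)\in\R\times\R^d.
\end{equation}
The direct problem is to define the scattering map $S$ on data $e^{ik\theta\cdot x}\varphi$, where $\theta\in\mathbb{S}^{d-1}$, $k\gg1$, and $\varphi$ has arbitrary size. The inverse problem is to prove that
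\begin{equation}\label{formula}
\lim_{k\to\infty} ik\,e^{-ik\theta\cdot x}(S-I)(e^{ik\theta\cdot x}\varphi)=|\varphi|^p\varphi\int_\R\alpha(x+2s\theta)\,ds,
\end{equation}
so that $S$ determines the X-ray transform of $\alpha$. The method comes from work of Enss and Weder \cite{EW} on linear equations.

In \cite{Watanabe}, Watanabe introduced this approach for \eqref{nls} with $d=3$, $\frac43<p<4$, and repulsive coefficients. In \cite{Murphy}, Murphy pointed out a gap in that argument and proved \eqref{formula} for $d\geq3$ and $0<p\leq\frac4d$. He assumed that $\alpha$ is continuous, lies in a weighted Lebesgue space, and is $O(\langle x\rangle^{-1-\delta})$. The range $\frac4d<p\leq\frac4{d-2}$, which he left open, was recently settled for $d\geq 3$ by Masaki and Zhao \cite{MZ}. They worked in $H^1$ in a moving frame, assuming that $\alpha=O(\langle x\rangle^{-1-\delta})$ and $\langle x\rangle^{\sigma}\alpha\in W^{1,\infty}$ for some $\sigma>\frac{p+1}{p+2}$. In these works, the limit \eqref{formula} is taken against test functions.

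Our first result establishes scattering and \eqref{formula}, with convergence in the $L^2$ norm, whenever
\begin{equation}\label{range}
d\geq2,\quad p>0,\qtq{and}(d-3)p\leq4.
\end{equation}
This is every power in dimensions two and three, and it includes energy-supercritical powers in all dimensions $d\geq3$. In terms of the critical regularity $s_c=\frac d2-\frac2p$, the range is $s_c\leq\frac32$ rather than $s_c\leq 1$. We require no regularity of $\alpha$. We assume that $\alpha:\R^d\to\C$ is measurable and \emph{short-range}, meaning that
\begin{equation}\label{SR}
|\alpha(x)|\leq a(|x|)\qtq{for some bounded, nonincreasing}a\in L^1([0,\infty)).
\end{equation}
The integrability of $a$ cannot be dropped, as otherwise the integral in \eqref{formula} diverges for $\alpha=a(|x|)$. For $p<\frac2d$ we also ask that $\alpha\in L^{2d/(4-dp)}$, which follows from the hypotheses of \cite{Murphy}. For real $\alpha$ we can remove this last condition, at the price of taking weak limits. We use Schwartz profiles $\varphi$, which suffice for recovery; \cite{Murphy,MZ} allow profiles of finite regularity.

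To avoid differentiating $\alpha$, we differentiate in time, as in Kato's $H^2$ theory \cite{Kato}. The new point is to use the operator $k^{-1}(i\partial_t-k^2)$, which costs nothing on boosted waves. The scattered wave has size $k^{-1}$ in Strichartz spaces, which pays for one derivative at frequency $k$. Its slow variation in time, combined with the endpoint Strichartz estimate, pays for another half derivative.

It is natural to ask whether the restriction $(d-3)p\leq4$ can be removed. Our second result shows that it cannot. For every $p>\frac4{d-3}$ we construct a smooth, rapidly decaying, oscillatory coefficient that focuses the scattered wave, so that the scale-critical bound in our scattering theorem fails. For
\begin{equation}\label{p1}
p>\tfrac{4(d-1)}{(d-2)(d-3)},\qtq{that is,}s_c>2-\tfrac1{d-1},
\end{equation}
we construct such a coefficient for which global solutions do not exist along a sequence of velocities tending to infinity. In particular, for even integers $p$, condition \eqref{range} is necessary and sufficient for high-velocity scattering to hold for all short-range $\alpha$, with the one possible exception $(d,p)=(4,6)$. We do not know whether global existence can fail when $\frac32<s_c\leq2-\frac1{d-1}$.

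The results are arranged as follows:
\begin{itemize}
\item Theorem~\ref{T:direct} - scattering for boosted data in the range \eqref{range};
\item Theorem~\ref{T:recovery} - the formula \eqref{formula} in $L^2$;
\item Theorem~\ref{T:weak} - a weak form of \eqref{formula} for $p<\frac2d$ and real $\alpha$, assuming only \eqref{SR};
\item Corollary~\ref{C:unique} - determination of $p$ and $\alpha$;
\item Theorem~\ref{T:counter} - counterexamples for $p>\frac4{d-3}$.
\end{itemize}

One can also recover the nonlinearity from data of small amplitude. For that approach, see \cite{Strauss, Weder, Murphy, ChenMurphy, KMV, CG}.

\section{Preliminaries}

We write $F(u)=|u|^pu$ and $\langle x\rangle=\sqrt{1+|x|^2}$, and $B_R$ is the ball of radius $R$ about the origin. Implicit constants may depend on $d$, $p$, $\alpha$, and $\varphi$, but never on the velocity. The operator $P_{\leq N}$ is a Littlewood--Paley multiplier whose symbol is radial and equals one on $\{|\xi|\leq N\}$, and $P_{>N}=1-P_{\leq N}$. We recall the Galilean identity
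\begin{equation}\label{boost}
[e^{it\Delta}e^{iv\cdot x}\varphi](x)=e^{iv\cdot x-i|v|^2t}[e^{it\Delta}\varphi](x-2tv).
\end{equation}

Let
\[
p_0=\min\{p,\tfrac4d\},\quad m_0=\tfrac{2d}{4-dp_0},\quad (q,r)=\bigl(p_0+2,\tfrac{2d(p_0+2)}{d(p_0+2)-4}\bigr).
\]
Condition \eqref{SR} gives $a(s)\lesssim\langle s\rangle^{-1}$ and hence $\alpha\in L^d\cap L^\infty$. Thus a short-range coefficient belongs to $L^{m_0}$ whenever $p\geq\frac2d$. We use the spaces
\[
X=L_t^\infty L_x^2\cap L_t^qL_x^r\cap L_t^2L_x^{\frac{2d}{d-2}},\qquad \cN=L_t^1L_x^2+L_t^{q'}L_x^{r'}+L_t^2L_x^{\frac{2d}{d+2}},
\]
with the last space in each omitted if $d=2$. The Strichartz estimates \cite{KT} state that
\[
\|e^{it\Delta}\varphi\|_X\lesssim\|\varphi\|_{L^2},\qquad\biggl\|\int_{-\infty}^te^{i(t-s)\Delta}f(s)\,ds\biggr\|_X\lesssim\|f\|_{\cN}.
\]
Let $[V]$ be the norm of multiplication by $V(t,x)$ as a map from $X$ to $\cN$. It is monotone in $|V|$. By H\"older's inequality,
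\begin{equation}\label{pot}
[V]\leq\|V\|_{L_t^1L_x^\infty},\quad [\alpha|f|^{p_0}]\leq\|\alpha\|_{L^{m_0}}\|f\|_{L_t^qL_x^r}^{p_0},\quad [V]\leq\|V\|_{L_t^\infty L_x^{d/2}},
\end{equation}
the last for $d\geq3$.

By a \emph{global solution with incoming state} $u_-\in H^2$, we mean a distributional solution of \eqref{nls} such that, for every $T\in\R$,
\begin{equation}\label{class}
u\in L^\infty((-\infty,T];H^2\cap L^{r_1})\qtq{for some}r_1>\max\{2p+2,\tfrac{dp}2\},
\end{equation}
and $\|u(t)-e^{it\Delta}u_-\|_{L^2}\to0$ as $t\to-\infty$. The $L^{r_1}$ bound follows from the $H^2$ bound when $(d-4)p<4$, and in particular under \eqref{range}. Such a solution has $\partial_tu\in L^\infty((-\infty,T];L^2)$ and is continuous in $H^1$. This regularity justifies the mass, energy, and virial identities used below.

\begin{lemma}\label{L:unique} Let $d\geq2$, $p>0$, and $\alpha\in L^\infty\cap L^{m_0}$. There is at most one global solution with a given incoming state.
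\end{lemma}

\begin{proof} Fix $T$ and a small $\delta>0$. Splitting according to the size of $|u|$ and using \eqref{class}, we have $|u|^p\leq C_\delta|u|^{p_0}+V$ for $t\leq T$. Here $V=0$ if $d\leq3$, and $\|V\|_{L_t^\infty L_x^{d/2}}\leq\delta$ if $d\geq4$. Let $\|\cdot\|_*$ be the $X$ norm on $[t_0,t_1]$ without its $L_t^\infty L_x^2$ component. Then
\[
\|u\|_*\lesssim\|e^{i(t-t_0)\Delta}u(t_0)\|_*+C_\delta\|u\|_*^{p_0+1}+\delta\|u\|_*.
\]
The first term on the right tends to zero as $t_1\to-\infty$, uniformly in $t_0<t_1$. A continuity argument therefore gives $u\in L_t^qL_x^r((-\infty,T]\times\R^d)$.

If $\tilde u$ is a second solution, then by \eqref{pot} we can split $(-\infty,T]$ into finitely many intervals on which $[\alpha|u|^p]+[\alpha|\tilde u|^p]$ is small. Strichartz gives $\|u(T)-\tilde u(T)\|_{L^2}\leq C\|u(t_0)-\tilde u(t_0)\|_{L^2}$ with $C$ independent of $t_0$. Now send $t_0\to-\infty$.
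\end{proof}

\subsection{Estimates for boosted data} Let $v=k\theta$ with $k\geq1$ and $|\theta|=1$. All limits as $k\to\infty$ in this section and the next are uniform in $\theta$. We set
\[
D=k^{-1}(i\partial_t-k^2),\qquad\|z\|_{X^1}=\|z\|_X+\|Dz\|_X.
\]
Since $D=k^{-1}e^{-ik^2t}\,i\partial_t\,e^{ik^2t}$ and $F$ is gauge invariant, $|DF(u)|\lesssim|u|^p|Du|$.

For $\varphi\in\mathcal S$ we put $u_0=e^{it\Delta}e^{iv\cdot x}\varphi$ and $\mathbf u=|u_0|+|Du_0|$. We also define
\[
f_\theta(s,x)=\alpha(x+2s\theta)F(\varphi(x)),\qquad f^v(t,x)=e^{iv\cdot x-ik^2t}f_\theta(kt,x-2tv),
\]
and $b(s)=a(|s|)+\langle s\rangle^{-2}\in L^1(\R)$.

\begin{proposition}\label{P:free} Let $\alpha\in L^{m_0}$ be short-range. Then
\[
\|\mathbf u\|_X\lesssim1,\quad[\alpha\mathbf u^p]\lesssim k^{-1},\qtq{and}\|\alpha F(u_0)-f^v\|_{\cN}=o(k^{-1}).
\]
Moreover, $\{f_\theta:\theta\in\mathbb S^{d-1}\}$ is compact in $L_s^1L_x^2$.
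\end{proposition}

\begin{proof} The function $Du_0$ is the boosted free wave with profile $-2i\theta\cdot\nabla\varphi-k^{-1}\Delta\varphi$, which is bounded in $\mathcal S$. This gives the first bound. By \eqref{boost} and the standard pointwise bound for free waves with Schwartz data, we also have
\[
\mathbf u\lesssim_n\Theta_n:=\langle t\rangle^{-\frac d2}\bigl\langle\tfrac{x-2tv}{\langle t\rangle}\bigr\rangle^{-n}\qtq{for every}n.
\]
If $|x|\geq k|t|$, then $|\alpha(x)|\leq a(k|t|)$. Otherwise $|x-2tv|\geq k|t|$, and taking $n=d+\frac2p$ gives $\mathbf u^p\lesssim(\langle kt\rangle^{-2}+k^{-2})\Theta_d^p$. Thus
\begin{equation}\label{split}
|\alpha|\mathbf u^p\lesssim b(kt)+k^{-2}|\alpha|\Theta_d^{p_0}.
\end{equation}
As $\|\Theta_d\|_{L_t^qL_x^r}\lesssim1$, the second bound follows from \eqref{pot}.

Splitting into $|x|\leq|s|$ and $|x|>|s|$ shows that $\|f_\theta(s)\|_{L^2}\lesssim b(s)$. By continuity of translations in $L^2_{\rm loc}$ and dominated convergence, $\theta\mapsto f_\theta$ is continuous into $L_s^1L_x^2$. This proves compactness.

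Finally, by \eqref{split}, the times $|t|>T/k$ contribute $O(\int_{|s|>T}b+k^{-1})$ to $k\|\alpha F(u_0)-f^v\|_{\cN}$. The remaining times contribute
\[
O\Bigl(T\sup_{|t|\leq T/k}\|F(e^{it\Delta}\varphi)-F(\varphi)\|_{L^2}\Bigr).
\]
We send $k\to\infty$ and then $T\to\infty$.
\end{proof}

\subsection{Estimates for the scattered wave} Let $\rho=\infty$ if $d\leq3$. If $d\geq4$, let $p_*=\frac4{d-3}$ and $\rho=\frac{dp_*}2=\frac{2d}{d-3}$. We write $z_\lo=P_{\leq2k}z$, $z_\hi=P_{>2k}z$, and
\[
\|z\|_Y=\|z_\lo\|_{L_t^\infty L_x^\rho}+k^{-\frac12}\|\Delta z_\hi\|_{L_t^\infty L_x^2}.
\]

\begin{lemma}\label{L:embed} We have $\|z\|_{L_t^\infty L_x^\rho}\lesssim\|z\|_Y$ and
\begin{equation}\label{key}
\|z_\lo\|_{L_t^\infty L_x^\rho}\lesssim k\|z\|_X^{\frac12}\|z\|_{X^1}^{\frac12}.
\end{equation}
If $d\geq4$, then also $\||z|^{p_*+1}\|_{L_t^\infty L_x^2}\lesssim k^{\frac12}\|z\|_Y^{p_*+1}$.
\end{lemma}

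\begin{proof} The first claim follows from Bernstein's inequality, as $\frac d2-\frac d\rho\leq\frac32$. So does \eqref{key} when $d=2$. For $d\geq3$, Sobolev embedding in time, applied to $e^{ik^2t}z$, gives
\[
\|z\|_{L_t^\infty L_x^{\frac{2d}{d-2}}}^2\lesssim k\|z\|_{L_t^2L_x^{\frac{2d}{d-2}}}\|Dz\|_{L_t^2L_x^{\frac{2d}{d-2}}}.
\]
Passing from $L^{\frac{2d}{d-2}}$ to $L^\rho$ by Bernstein costs $k^{1/2}$, which proves \eqref{key}.

For the last claim, let $\rho_1=2p_*+2=\frac{2(d+1)}{d-3}$. Then $\frac d\rho-\frac d{\rho_1}=\frac1{\rho_1}<\frac12$. Bernstein's inequality, applied to $z_\lo$ and to the dyadic pieces of $z_\hi$, gives $\|z\|_{L_t^\infty L_x^{\rho_1}}\lesssim k^{1/\rho_1}\|z\|_Y$. We raise this to the power $\rho_1/2$.
\end{proof}

\begin{lemma}\label{L:nonlinear} Assume \eqref{range} and $\alpha\in L^\infty\cap L^{m_0}$. Set $\iota=1$ if $(d-3)p=4$ and $\iota=0$ otherwise. There is $\delta>0$ such that if $\|z\|_X\lesssim k^{-1}$, $\|z\|_Y\lesssim1$, and $k$ is large, then
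\[
[\alpha|z|^p]\lesssim k^{-\delta}+\iota\|z\|_Y^p,\qquad k^{-\frac12}\|F(z)\|_{L_t^\infty L_x^2}\lesssim k^{-\delta}+\iota\|z\|_Y^{p+1}.
\]
\end{lemma}

\begin{proof} If $\iota=1$, this is \eqref{pot} and Lemma~\ref{L:embed}. Otherwise let $\Lambda=k^{p_0/(2p)}$. Where $|z|\leq\Lambda$, we have $|z|^p\leq k^{p_0/2}|z|^{p_0}$ and $|F(z)|\leq k^{p_0/2}|z|$. These terms are acceptable by \eqref{pot} and $p_0\leq2$. The set $\{|z|>\Lambda\}$ is null if $d\leq3$. If $d\geq4$, then $|z|^p\leq\Lambda^{p-p_*}|z|^{p_*}$ on this set, and we apply \eqref{pot} and Lemma~\ref{L:embed}.
\end{proof}

\section{The Direct Problem}

We construct the solution by a contraction argument centered at the first Born approximation.

\begin{theorem}\label{T:direct} Assume \eqref{range} and let $\alpha$ be short-range. If $p<\frac2d$, assume also that $\alpha\in L^{\frac{2d}{4-dp}}$. Let $\varphi\in\mathcal S$. For $k=|v|$ sufficiently large, there is a unique global solution $u$ with incoming state $u_-=e^{iv\cdot x}\varphi$, and there is $u_+\in H^2$ such that
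\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0.
\]
As $k\to\infty$, we have
\begin{equation}\label{Born}
\|u-u_0\|_{X^1}\lesssim k^{-1},\qquad\|\alpha F(u)-\alpha F(u_0)\|_{\cN}=o(k^{-1}),
\end{equation}
and, if $p\geq\frac4d$,
\begin{equation}\label{critical}
\|u-u_0\|_{L_t^\infty L_x^{dp/2}}\to0.
\end{equation}
If $(d-3)p<4$, the required size of $k$ depends on $\alpha$ only through $a$ and $\|\alpha\|_{L^{m_0}}$.
\end{theorem}

\begin{proof} We seek $u=u_0+z$, where $z$ is a fixed point of
\[
\Phi(z)=-i\int_{-\infty}^te^{i(t-s)\Delta}\alpha F(u_0+z)(s)\,ds.
\]
Since $|z|^p\mathbf u\leq|z|^{p+1}+\mathbf u^{p+1}$, we have
\[
|F(u_0+z)|+|DF(u_0+z)|\lesssim\mathbf u^{p+1}+(\mathbf u^p+|z|^p)(|z|+|Dz|).
\]
The operator $D$ commutes with $\alpha$ and with the Duhamel integral. Hence Strichartz and Proposition~\ref{P:free} give
\begin{align}
\|\Phi(z)\|_{X^1}&\leq C_0k^{-1}+C_0\bigl(k^{-1}+[\alpha|z|^p]\bigr)\|z\|_{X^1},\label{Phi1}\\
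\|\Phi(z)-\Phi(\tilde z)\|_X&\lesssim\|\alpha F(u_0+z)-\alpha F(u_0+\tilde z)\|_{\cN}\nonumber\\
&\lesssim\bigl(k^{-1}+[\alpha|z|^p]+[\alpha|\tilde z|^p]\bigr)\|z-\tilde z\|_X.\label{Phi2}
\end{align}
We also have $(\Delta+k^2)\Phi(z)=\alpha F(u_0+z)-kD\Phi(z)$. As $|\xi|^2\lesssim|\xi|^2-k^2$ for $|\xi|\geq2k$, it follows that
\begin{equation}\label{Phi3}
\|\Delta\Phi(z)_\hi\|_{L_t^\infty L_x^2}\lesssim1+\|F(z)\|_{L_t^\infty L_x^2}+k\|\Phi(z)\|_{X^1}.
\end{equation}

Let $z_1=\Phi(0)$. Then $\|z_1\|_{X^1}\leq C_0k^{-1}$ and $\|\Delta(z_1)_\hi\|_{L_t^\infty L_x^2}\lesssim1$, so $\|z_1\|_Y\lesssim1$ by \eqref{key}. At the endpoint we need more, namely
\begin{equation}\label{z1small}
\iota\|z_1\|_Y\to0\qtq{as}k\to\infty.
\end{equation}
To prove this, let $d\geq4$ and $\Pi=e^{iv\cdot x}P_{\leq N}e^{-iv\cdot x}$. By Bernstein, $\|\Pi z_1\|_{L_t^\infty L_x^\rho}\lesssim N^{3/2}k^{-1}$. By Strichartz and Proposition~\ref{P:free},
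\[
k\|(1-\Pi)z_1\|_X\lesssim o(1)+\|P_{>N}f_\theta\|_{L_s^1L_x^2}.
\]
The last term tends to zero as $N\to\infty$, uniformly in $\theta$, by compactness. We apply \eqref{key} to $(1-\Pi)z_1$, send $k\to\infty$, and then send $N\to\infty$. This yields \eqref{z1small}.

For a small $\eta>0$, let $\mathcal B$ be the set of $z$ such that
\[
\|z\|_{X^1}\leq2C_0k^{-1},\quad\|z-z_1\|_X\leq\eta^2k^{-1},\quad\|\Delta z_\hi\|_{L_t^\infty L_x^2}\leq\eta k^{\frac12}.
\]
This set contains $z_1$ for large $k$. It is complete in the metric of $X$ by weak-$*$ lower semicontinuity of the norms. Applying \eqref{key} to $z-z_1$ shows that $\|z\|_Y\lesssim\|z_1\|_Y+\eta$ on $\mathcal B$. Thus Lemma~\ref{L:nonlinear} and \eqref{z1small} give $[\alpha|z_1|^p]=o(1)$ and
\[
[\alpha|z|^p]\lesssim\eta^p+o(1),\qquad k^{-\frac12}\|F(z)\|_{L_t^\infty L_x^2}\lesssim\eta^{p+1}+o(1)\qtq{for}z\in\mathcal B.
\]
We take $\eta$ small and then $k$ large. By \eqref{Phi1} and \eqref{Phi3}, $\Phi$ preserves the first and third conditions defining $\mathcal B$. By \eqref{Phi2}, it has Lipschitz constant at most $\frac12$, and
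\[
\|\Phi(z)-z_1\|_X\leq\|\Phi(z)-\Phi(z_1)\|_X+\|\Phi(z_1)-\Phi(0)\|_X\leq\tfrac12\eta^2k^{-1}+o(k^{-1}).
\]
So $\Phi$ is a contraction on $\mathcal B$.

The fixed point gives a solution $u\in L_t^\infty H_x^2$, which is unique by Lemma~\ref{L:unique}. Since $\alpha F(u)\in\cN$, the limits of $e^{-it\Delta}u(t)$ exist in $L^2$. The $H^2$ bound shows that they lie in $H^2$ and are attained in $H^1$.

By \eqref{Phi2} with $\tilde z=0$, we have $k\|\alpha F(u)-\alpha F(u_0)\|_{\cN}\lesssim\eta^p+o(1)$. As $\eta$ is arbitrary, \eqref{Born} follows. If $\iota=1$, then $\frac{dp}2=\rho$, and \eqref{critical} follows in the same way from $\|z\|_Y\lesssim\eta+o(1)$. If $\iota=0$, it follows by interpolation between $L^2$ and $L^\rho$. Finally, only \eqref{z1small} used information about $\alpha$ beyond $a$ and $\|\alpha\|_{L^{m_0}}$, and \eqref{z1small} is trivial when $\iota=0$.
\end{proof}

\section{The Inverse Problem}

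In the setting of Theorem~\ref{T:direct}, the scattering map is given by
\[
Su_-=u_+=u_--i\int_\R e^{-it\Delta}\alpha F(u(t))\,dt.
\]

\begin{theorem}\label{T:recovery} Under the assumptions of Theorem~\ref{T:direct}, the limit \eqref{formula} holds in $L^2(\R^d)$, uniformly in $\theta\in\mathbb S^{d-1}$.
\end{theorem}

\begin{proof} By \eqref{Born} and Proposition~\ref{P:free}, $\|\alpha F(u)-f^v\|_{\cN}=o(k^{-1})$. By \eqref{boost}, $e^{-it\Delta}f^v(t)=e^{iv\cdot x}e^{-it\Delta}f_\theta(kt)$. Thus Strichartz and the substitution $s=kt$ give
\[
ik\,e^{-iv\cdot x}(u_+-u_-)=\int_\R e^{-i\frac sk\Delta}f_\theta(s)\,ds+o(1)\qtq{in}L^2.
\]
The integral tends to $\int_\R f_\theta(s)\,ds$ by dominated convergence. The convergence is uniform in $\theta$ by compactness of $\{f_\theta\}$.
\end{proof}

For real coefficients, conservation of mass can replace the extra decay assumed for $p<\frac2d$. We use the $L^2$ theory of \cite{Tsutsumi} (see also \cite[Section~4.6]{Cazenave}). For real $\alpha\in L^\infty$ and $p<\frac4d$, each datum in $L^2$ generates a unique solution in $C_tL_x^2\cap L_{t,\rm loc}^{4(p+2)/(dp)}L_x^{p+2}$, defined for all time. It conserves mass, and its Strichartz norms on unit time intervals are bounded in terms of the mass. We call these \emph{$L^2$ solutions}.

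\begin{theorem}\label{T:weak} Let $d\geq2$ and $0<p<\frac2d$, and let $\alpha$ be real and short-range. For each $u_-\in L^2$ there is an $L^2$ solution with $e^{-it\Delta}u(t)\to u_-$ in $L^2$ as $t\to-\infty$. For any such solution, $e^{-it\Delta}u(t)$ has a weak limit $Su_-$ as $t\to\infty$. For any choice of these solutions and any $\varphi\in L^2$, formula \eqref{formula} holds when paired with any $\psi$ such that $\hat\psi\in C_c^\infty$.
\end{theorem}

\begin{proof} Suppose that $\hat\psi\in C_c^\infty(B_{k/4})$. Nonstationary phase gives $|e^{it\Delta}\psi(y)|\lesssim_{n,\psi}\langle y\rangle^{-n}$ for $|y|\geq k|t|$. Splitting into $|x|\geq k|t|$ and $|x|<k|t|$, we see that the $L^{2/(1-p)}$ norm of $\alpha e^{it\Delta}e^{iv\cdot x}\psi$ is $O_\psi(b(kt))$. Hence every $L^2$ solution satisfies
\begin{equation}\label{Cook}
\bigl|\tfrac{d}{dt}\langle e^{-it\Delta}u(t),e^{iv\cdot x}\psi\rangle\bigr|=|\langle\alpha F(u),e^{it\Delta}e^{iv\cdot x}\psi\rangle|\lesssim_\psi\|u\|_{L^2}^{p+1}b(kt).
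\end{equation}
These functions $e^{iv\cdot x}\psi$, with $v\neq0$, span a dense subspace of $L^2$. Therefore weak limits exist as $t\to\pm\infty$.

Given $u_-$, let $u_n$ be the solution with $u_n(-n)=e^{-in\Delta}u_-$. By local smoothing \cite{CS} and the Christ--Kiselev lemma \cite{CK}, $u_n$ is bounded in $L^2_{t,\rm loc}H^{1/2}_{x,\rm loc}$. Also, $\partial_tu_n$ is bounded in $L_t^\infty H_x^{-d}$. A subsequence thus converges in $L^2_{\rm loc}(\R^{1+d})$, and weakly in $L^2$ at each time. The limit $u$ is an $L^2$ solution with $\|u(t)\|_{L^2}\leq\|u_-\|_{L^2}$. Integrating \eqref{Cook} for $u_n$ and passing to the limit shows that $e^{-it\Delta}u(t)\rightharpoonup u_-$ as $t\to-\infty$. The bound on the norm makes this convergence strong.

Now take any solution with $u_-=e^{iv\cdot x}\varphi$, and set $\varphi_k(s)=e^{-iv\cdot x}e^{-i\frac sk\Delta}u(\frac sk)$. By \eqref{Cook}, $\langle\varphi_k(s)-\varphi,\psi\rangle=O_\psi(k^{-1})$. Since $\|\varphi_k(s)\|_{L^2}=\|\varphi\|_{L^2}$, we get $\varphi_k(s)\to\varphi$ in $L^2$ for each $s$. By \eqref{boost},
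\[
ik\langle Su_--u_-,e^{iv\cdot x}\psi\rangle=\int_\R\bigl\langle\alpha(\cdot+2s\theta)F(e^{i\frac sk\Delta}\varphi_k(s)),e^{i\frac sk\Delta}\psi\bigr\rangle\,ds.
\]
The integrand is $O(b(s))$ by \eqref{Cook}. It tends to $\langle f_\theta(s),\psi\rangle$ because $F:L^2\to L^{2/(p+1)}$ is continuous. Dominated convergence completes the proof.
\end{proof}

\begin{corollary}\label{C:unique} Suppose that each of $(p,\alpha)$ and $(\tilde p,\tilde\alpha)$ satisfies the assumptions of Theorem~\ref{T:direct} or Theorem~\ref{T:weak}, and let $\varphi=e^{-|x|^2}$. If the two scattering maps agree on $e^{iv\cdot x}\varphi$ and $2e^{iv\cdot x}\varphi$ for all large $|v|$, then $\alpha=\tilde\alpha$ almost everywhere. Moreover, $p=\tilde p$ unless $\alpha=0$.
\end{corollary}

\begin{proof} Write $\mathcal X_\theta\alpha(x)=\int_\R\alpha(x+2s\theta)\,ds$. By \eqref{formula},
\[
(\lambda\varphi)^p\mathcal X_\theta\alpha=(\lambda\varphi)^{\tilde p}\mathcal X_\theta\tilde\alpha\qtq{for}\lambda=1,2\qtq{and all}\theta.
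\]
So either $p=\tilde p$ and the transforms agree, or both transforms vanish. It remains to see that $\mathcal X$ is injective on short-range functions, for which we recall the classical argument.

If $\mathcal X_\theta\alpha=0$ for all $\theta$, then averaging in $\theta$ gives $\alpha*|x|^{1-d}=0$. We pair this with $|\nabla|\phi$, where $\hat\phi\in C_c^\infty(\R^d\setminus\{0\})$. Fubini's theorem applies because $\langle x\rangle^{1-d}\alpha\in L^1$, and it gives $\int\alpha\phi=0$. Hence $\alpha$ is a polynomial, and so $\alpha=0$.
\end{proof}

\section{Obstructions for Larger Powers}

We now show that Theorem~\ref{T:direct} fails for every $p>\frac4{d-3}$. Note that $u_0$ is bounded in $L_t^\infty L_x^{dp/2}$ uniformly in $v$, so part (i) below is incompatible with \eqref{critical}. Solutions are understood in the class \eqref{class}; we make no claim about weaker solutions.

\begin{theorem}\label{T:counter} Let $d\geq4$. In each of the following cases, there exist $\varphi\in\mathcal S$, a sequence $k_n\to\infty$, and a real $\alpha\in C^\infty$ with $|\alpha(x)|\lesssim_j\langle x\rangle^{-j}$ for all $j$, such that the stated conclusion holds for all large $n$.
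\begin{itemize}
\item[(i)] If $p>\frac4{d-3}$, then any global solution with incoming state $e^{ik_nx_1}\varphi$ satisfies $\|u\|_{L_t^\infty L_x^{dp/2}}\geq k_n^\delta$, for a fixed $\delta>0$. Here we may take $\alpha\geq0$.
\item[(ii)] If $p$ satisfies \eqref{p1}, then there is no global solution with incoming state $e^{ik_nx_1}\varphi$.
\end{itemize}
\end{theorem}

The coefficient contains one Fresnel zone plate, or \emph{lens}, for each velocity. The lens focuses part of the wave to an amplitude of nearly $k^{(d-3)/2}$. For (ii) we place a tiny ball with $\alpha<0$, the \emph{target}, at the focus. We then use a localized virial argument in the spirit of \cite{Glassey,OT}. It shows that if the solution survived, the target would act as a Dirichlet obstacle. But such an obstacle contributes to the virial identity with the sign opposite to that of a focusing nonlinearity.

\subsection{The coefficient} Write $x=(x_1,x')$, and call a function \emph{symmetric} if it depends only on $(x_1,|x'|)$. Let $\Omega=\{|x'|>1,\ |x|<2\}$. On $\Omega$, symmetric functions obey the two-dimensional inequalities
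\begin{equation}\label{2d}
\|f\|_{L^\infty(\Omega)}^2\lesssim\|f\|_{L^2}\|f\|_{H^2},\qquad\|f\|_{L^{p+2}(\Omega)}^{p+2}\lesssim\|f\|_{L^2}^2\|f\|_{H^1}^p.
\end{equation}
We fix the following smooth functions.
\begin{itemize}
\item $\varphi$ is the product of $e^{-x_1}$, a cutoff in $x_1$, and a cutoff in $|x'|$. It equals $e^{-x_1}$ on $\{x_1\geq-4,\ |x'|\leq4\}$ and is supported in $\{x_1\geq-5,\ |x'|\leq5\}$.
\item $\beta_0\in C_c^\infty(\Omega)$ is symmetric, nonnegative, and nonzero.
\item $\tau_0\geq0$ is radial, nonincreasing, and positive exactly on $\{|x|<1\}$.
\item $\psi$ is radial, nonincreasing, equal to one on $B_2$, and supported in $B_3$.
\item $h_0\in C_c^\infty(B_1)$ is nonnegative, equals $|x|^2$ near $0$, and satisfies $\nabla^2h_0\leq2\,\mathrm{Id}$.
\end{itemize}
To obtain $h_0$, multiply $\int_0^{|x|}2s\psi(s)\,ds$ by a slowly varying cutoff and rescale by $h\mapsto\lambda^2h(\cdot/\lambda)$.

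For a small $\sigma\in(0,\frac1d)$ and large $k$, set
\begin{gather*}
\eps=k^{-\sigma},\quad A=\eps k^{\frac{d-3}2},\quad\ell=k^{-\frac{d-1}{d-2}-\sigma},\quad\mu=A^2\ell^{d-2}=k^{-2-d\sigma},\\
L=\log^2k,\quad R=\log^3k.
\end{gather*}
The assumptions on $p$ allow us to choose $\sigma$ so that
\begin{equation}\label{strong}
Ak^{-\frac2p}\ \text{(in case (i))},\qquad\eps A^p\ell^2\ \text{(in case (ii))}
\end{equation}
is a positive power of $k$. The lens and the target are
\[
\beta_k(x)=\eps\beta_0(x)\bigl[1+\cos\bigl(k(|x|+x_1)\bigr)\bigr],\qquad\tau_k(x)=\eps\tau_0(x/\ell),
\]
except that we take $\tau_k=0$ in case (i). With $k_1$ large and $k_{n+1}=e^{k_n}$, we define
\[
\alpha(x)=\sum_{n\geq1}(\beta_{k_n}-\tau_{k_n})(x+e_1\log^3k_n).
\]
This function is smooth and symmetric, and it is $O(e^{-c|x|^{1/3}})$. We call the summands \emph{blocks}.

Suppose that $u$ is a global solution with incoming state $e^{ikx_1}\varphi$, where $k=k_n$ is large. By Lemma~\ref{L:unique}, $u$ is symmetric. We translate space so that the $n$th block is centered at the origin, and write $\beta=\beta_k$. The other blocks then lie in $\{|x|\geq R/2\}$. Those with smaller index lie in $\{x_1>0\}$, and those with larger index have total $L^1$ norm $O(e^{-\sigma k})$. We translate time so that the free wave passes the origin at $t=0$.

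Set $s=kt$ and $U(s,x)=e^{i(k^2-1)t}u(t,x)$. Then
\[
\cL U:=(ik\partial_s+\Delta+k^2-1)U=\alpha F(U).
\]
After multiplication of $u$ by a unimodular constant, the free wave becomes
\[
U_0(s,x)=e^{ikx_1}\bigl[e^{i(t-\frac R{2k})(\Delta-1)}\varphi\bigr](x-2se_1).
\]
For $|t|\leq k^{-1/2}$, we may Taylor expand the propagator to any order. All derivatives of $\varphi$ are $O(e^{-|x|})$, and $(\Delta-1)\varphi=0$ on $\{x_1\geq-4,\ |x'|\leq4\}$. Thus, with $W_0=e^{(ik-1)x_1}$, for $-2L\leq s\leq0$ we have
\begin{equation}\label{U0}
U_0=e^{2s}W_0+O(k^{-\infty})\ \text{ on }B_3,\qquad U_0=O(k^{-\infty})\ \text{ on }\{|x|\geq\tfrac R5\}.
\end{equation}
Here $O(k^{-\infty})$ means $O(k^{-j})$ for every $j$, and the bounds hold in $L^2\cap L^\infty$ for all derivatives. Note that $\cL(e^{2s}W_0)=0$.

For $s\leq-L$ we have $U_0=O(k^{-\infty})\langle t\rangle^{-d/2}$ on $\{x_1\geq-3\}$. This follows from the same expansion if $|t|\leq k^{-1/2}$, and from the pointwise bound in the proof of Proposition~\ref{P:free} otherwise. Therefore
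\begin{equation}\label{early}
\Bigl(\int|\alpha||U_0|^{p+2}\,dx\Bigr)^{\frac1{p+2}}=O(k^{-\infty})\langle t\rangle^{-\frac d2}\qtq{for}s\leq-L.
\end{equation}

\subsection{The focused wave} We next construct an approximate solution for the lens alone. As in \cite{CN}, the limited smoothness of $F$ is harmless because we expand about a function that does not vanish.

\begin{lemma}\label{L:lens} There is a smooth symmetric function $\tilde w$ on $[-2L,0]\times\R^d$, supported in $B_{3R/10}$ and bounded in $L_x^2$, with the following properties.
\begin{itemize}
\item[(a)] The error $\cE=\cL\tilde w-\beta F(\tilde w)$ vanishes on $B_1$, and $\|\cE\|_{L^2}+\|\partial_s\cE\|_{L^2}\lesssim k^{-10}$.
\item[(b)] On $\Omega$, we have $|\partial_s\tilde w|\lesssim|\tilde w|\lesssim1$.
\item[(c)] On $B_{1/2}$, we have $|\partial_s^i\partial_x^\gamma\tilde w|\lesssim e^{2s}Ak^{|\gamma|}$. For a constant $c_0\neq0$ and $i=0,1$,
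\[
\partial_s^i\bigl[A^{-1}\tilde w(s,0)-c_0e^{2(p+1)s}\bigr]=o(1)e^{2s}\qtq{as}k\to\infty.
\]
\item[(d)] For $s\leq-L$, we have $\|\tilde w-U_0\|_{H^1}+\|\tilde w\|_{L^\infty(B_3)}=O(k^{-\infty})$.
\end{itemize}
\end{lemma}

\begin{proof} Fix $J\geq10/\sigma$. Consider the Taylor expansion in a real variable $\lambda$,
\[
F\Bigl(1+\sum_{j\geq1}\lambda^j\zeta_j\Bigr)\sim\sum_{j\geq0}\lambda^jQ_j(\zeta_1,\dots,\zeta_j).
\]
Here $Q_0=1$, and $Q_j$ is a polynomial in the $\zeta_i$ and $\bar\zeta_i$ that is homogeneous of degree $j$ when these have weight $i$. Let
\[
\nu_j^2=k^2-1+2ik(1+jp),\qtq{so that}\nu_j=k+i(1+jp)+O(k^{-1}).
\]
For $1\leq j\leq J$, define symmetric functions $W_j\in L^2$ recursively by
\[
(\Delta+\nu_j^2)W_j=\beta F(W_0)\,Q_{j-1}\bigl(\tfrac{W_1}{W_0},\dots,\tfrac{W_{j-1}}{W_0}\bigr)=:H_j.
\]
We claim that
\[
|\partial^\gamma H_j|\lesssim\eps^jk^{|\gamma|},\quad\|\partial^\gamma W_j\|_{L^2}\lesssim\eps^jk^{|\gamma|-1},\quad\|\partial^\gamma W_j\|_{L^\infty(\Omega)}\lesssim\eps^jk^{|\gamma|}.
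\]
The first bound implies the second because $\Im\nu_j^2\geq k$. The second implies the third by the first inequality in \eqref{2d}, used for derivatives in $(x_1,|x'|)$. The third, for indices up to $j$, implies the first for $j+1$. The claim follows by induction.

The decaying fundamental solution of $\Delta+\nu_j^2$ is a constant multiple of $(\nu_j/|x|)^{\frac{d-2}2}H^{(1)}_{\frac{d-2}2}(\nu_j|x|)$. For $|x|\geq\frac12$, the asymptotics of the Hankel function show that it equals
\[
c_dk^{\frac{d-3}2}|x|^{-\frac{d-1}2}e^{i\nu_j|x|}\bigl(1+O(k^{-1})\bigr),\qquad c_d\neq0,
\]
and that each derivative costs a factor $O(k)$. Hence
\begin{equation}\label{Wj}
|\partial^\gamma W_j(x)|\lesssim\eps^{j-1}Ak^{|\gamma|}e^{-|x|}\qtq{if}|x|\leq\tfrac12\qtq{or}|x|\geq3.
\end{equation}
Moreover, with $\phi(y)=|y|+y_1$,
\[
A^{-1}W_1(0)=c_d\int\beta_0(y)|y|^{-\frac{d-1}2}e^{-(p+1)\phi}\bigl[\tfrac12+e^{ik\phi}+\tfrac12e^{2ik\phi}\bigr]\,dy+O(k^{-1}).
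\]
As $\nabla\phi\neq0$ on $\Omega$, this converges to some $c_0\neq0$.

Now let $\chi=\psi(10x/R)$ and
\[
\tilde w=\chi\Bigl[\psi e^{2s}W_0+(1-\psi)U_0+\sum_{j=1}^Je^{2(1+jp)s}W_j\Bigr].
\]
We have $\cL(e^{2(1+jp)s}W_j)=e^{2(1+jp)s}H_j$. On $\Omega$,
\[
\tilde w=e^{2s}W_0\Bigl(1+\sum_j\lambda^j\tfrac{W_j}{W_0}\Bigr),\qtq{with}\lambda=e^{2ps}\leq1\qtq{and}\tfrac{W_j}{W_0}=O(\eps^j).
\]
This gives (b). By Taylor's theorem, it also gives $|\cE|+|\partial_s\cE|\lesssim\eps^J$ on $\Omega$. The other contributions to $\cE$ come from derivatives of $\psi$ and $\chi$, and they are $O(k^{-\infty})$ by \eqref{U0} and \eqref{Wj}. This proves (a). Part (c) follows from \eqref{Wj}, the limit of $A^{-1}W_1(0)$, and $A\to\infty$. Part (d) follows from \eqref{U0} and $e^{-2L}=O(k^{-\infty})$.
\end{proof}

\subsection{Energy and virial estimates} In case (i), let $w=\tilde w$ and $g=0$. In case (ii), let
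\[
\psi_\ell=\psi(x/\ell),\quad w=(1-\psi_\ell)\tilde w,\quad g=\tilde w\Delta\psi_\ell+2\nabla\psi_\ell\cdot\nabla\tilde w.
\]
Then $w$ vanishes on every target and on every other lens. The difference $z=U-w$ is bounded in $L^2$ and solves
\begin{equation}\label{zeq}
\cL z=\alpha[F(w+z)-F(w)]+g-\cE.
\end{equation}
By uniform convexity,
\[
G(w,z):=\tfrac1{p+2}\bigl(|w+z|^{p+2}-|w|^{p+2}\bigr)-\Re(F(w)\bar z)\gtrsim|z|^{p+2}.
\]
Let $h$ be the sum of the translates of $h_0$ to the centers of all the blocks. It vanishes on the lenses and on the support of $\cE$. As $k_1$ is large, $h_0=|x|^2$ on $B_{4\ell}$ for the value of $\ell$ belonging to each block. We define
\begin{gather*}
M=\|z\|_{L^2}^2,\quad K=\|\nabla z\|_{L^2}^2,\quad\cP=\int|\alpha||z|^{p+2},\quad E=\tfrac12K+\int\alpha G(w,z),\\
I=\int h|z|^2,\quad V=2\Im\int\bar z\,\nabla h\cdot\nabla z.
\end{gather*}

If $\cL z=f$, the virial identities read
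\begin{align}
kI'&=V+2\Im\int hf\bar z,\label{Iprime}\\
kV'&=\int4\Re(\partial_{ij}h\,\partial_iz\,\partial_j\bar z)-\Delta^2h\,|z|^2+2\Re\bigl[\bar f(2\nabla h\cdot\nabla z+z\Delta h)\bigr].\nonumber
\end{align}
On the support of $h$ we have $f=\alpha F(z)+g$. A target $\tau$ centered at $x_0$ contributes to $kV'$ the amount
\[
\tfrac1{p+2}\int\bigl[8(x-x_0)\cdot\nabla\tau-4dp\,\tau\bigr]|z|^{p+2}\leq-\tfrac{4dp}{p+2}\int\tau|z|^{p+2}.
\]
The Hessian term is at most $8K$. Since $dp>4$, it follows that for $16\leq\kappa<4dp$,
\begin{equation}\label{virial}
kV'\leq\kappa E-c_\kappa(K+\cP)+CM+\cG,\qquad\cG:=\Re\int\bar g\,(8x\cdot\nabla z+4dz),
\end{equation}
where $c_{16}=0$ and $c_\kappa>0$ for $\kappa>16$.

\begin{lemma}\label{L:start} There is $s_0\in[-2L,-L]$ at which $M$, $E$, $I$, and $V$ are all $O(k^{-\infty})$.
\end{lemma}

\begin{proof} The mass and energy of $u$ are conserved. By \eqref{class} and interpolation, $u-u_0\to0$ in $H^1\cap L^{p+2}$ as $t\to-\infty$. Hence
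\begin{equation}\label{conserved}
\tfrac12\|\nabla u\|_{L^2}^2+\tfrac1{p+2}\int\alpha|u|^{p+2}=\tfrac12\|\nabla u_0\|_{L^2}^2\lesssim k^2.
\end{equation}
The computation giving \eqref{virial} applies to $u$ itself, with $w=g=0$. It shows that
\[
\frac{d^2}{dt^2}\int h|u|^2\leq Ck^2-c\int\bigl(|\nabla u|^2+|\alpha||u|^{p+2}\bigr).
\]
Since $\int h|u|^2\lesssim1$, integration against a bump function in time gives
\begin{equation}\label{crude}
\int_{t_0}^{t_0+1}\int\bigl(|\nabla u|^2+|\alpha||u|^{p+2}\bigr)\,dx\,dt\lesssim k^2\qtq{for all}t_0.
\end{equation}
Now $\frac d{dt}\|u-u_0\|_{L^2}^2=-2\Im\int\alpha F(u)\bar u_0$. By H\"older, \eqref{early}, and \eqref{crude}, we obtain $\|u-u_0\|_{L^2}=O(k^{-\infty})$ for $s\leq-L$.

By \eqref{crude}, we can choose $s_0\in[-2L,-L]$ at which $\|\nabla u\|_{L^2}^2\lesssim k^3$. At this time, \eqref{conserved} gives
\[
\tfrac12\|\nabla(u-u_0)\|_{L^2}^2+\tfrac1{p+2}\int\alpha|u|^{p+2}=\Re\langle u-u_0,\Delta u_0\rangle=O(k^{-\infty}).
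\]
By Lemma~\ref{L:lens}(c), the bounds in Lemma~\ref{L:lens}(d) also hold for $w$. The result follows.
\end{proof}

Equation \eqref{zeq} is Hamiltonian, with a Hamiltonian that depends on $s$ through $w$, $g$, and $\cE$. Thus
\begin{multline*}
\frac d{ds}\Bigl[E-\tfrac{k^2-1}2M+\Re\int(g-\cE)\bar z\Bigr]\\
=\Re\int\beta\bigl[F(w+z)-F(w)-F'(w)z\bigr]\partial_s\bar w+\Re\int\partial_s(g-\cE)\,\bar z,
\end{multline*}
where $F'$ is the real-linear derivative. We use Lemma~\ref{L:lens}(b) and treat the cases $|z|\leq\frac12|w|$ and $|z|>\frac12|w|$ separately. The first integrand on the right is then bounded by a multiple of
\[
\beta\bigl(|z|^2+|z|^{\max\{2,p+1\}}\bigr)\lesssim\beta\bigl(L^{2p}|z|^2+L^{-2}|z|^{p+2}\bigr).
\]
By Lemma~\ref{L:start}, for $s_0\leq s\leq0$ we obtain
\begin{equation}\label{energy}
E(s)\leq k^2M(s)+\cJ(s)+C\int_{s_0}^s\bigl(L^{2p}M+L^{-2}\cP\bigr)+Ck^{-9},
\end{equation}
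where
\[
\cJ(s):=-\Re\int g\bar z\,dx+\int_{s_0}^s\Re\int\partial_sg\,\bar z\,dx\,ds'.
\]

\begin{proof}[Proof of Theorem~\ref{T:counter}(i)] Here $\alpha\geq0$ and $g=0$, so $K+\cP\lesssim E$. Thus \eqref{energy} gives
\[
\sup_{[s_0,s]}(K+\cP)\lesssim k^2\sup_{[s_0,s]}M+k^{-9}.
\]
By \eqref{zeq} and \eqref{2d},
\[
kM'\lesssim\int_\Omega\bigl(|z|^2+|z|^{p+2}\bigr)+k^{-10}\lesssim(1+K^{\frac p2})M+k^{-10}.
\]
As long as $K\leq1$, Gronwall's inequality gives $M\lesssim k^{-10}$ and hence $K\lesssim k^{-8}$. By continuity, these bounds hold up to $s=0$.

By Lemma~\ref{L:lens}(c), $|w(0,x)|\gtrsim A$ on $B_{c/k}$ for some $c>0$. So $\|U(0)\|_{L^2(B_{c/k})}\gtrsim Ak^{-d/2}$. H\"older's inequality now gives $\|U(0)\|_{L^{dp/2}}\gtrsim Ak^{-2/p}$, and we conclude by \eqref{strong}.
\end{proof}

\subsection{Nonexistence of global solutions} From now on we are in case (ii). For $T\in[s_0,0]$, let
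\[
\omega(s)=(T-s)^{1+\frac1p},\qquad\cA[f]=\int_{s_0}^T\omega f\,ds,\qquad\Xi(T)=\cA[K+\cP].
\]
The next lemma shows that the mass term in \eqref{energy} is negligible. It dictates our choice of $\ell$, and hence the exponent in \eqref{p1}.

\begin{lemma}\label{L:mass} Fix $C_*>0$. If $\Xi(T)\leq C_*\mu$, then $k^2\cA[M]=o(\mu)$ as $k\to\infty$, uniformly in $T$.
\end{lemma}

\begin{proof} Let $N=k^{1+\sigma/2}$ and $\Sigma(s)=\int_{s_0}^s(K+\cP)$. With $\chi=\psi(10x/R)$ as before, we write
\[
z=\psi_\ell z+z^\flat+(1-\chi)z,\qquad z^\flat=(\chi-\psi_\ell)z.
\]
By Hardy's inequality,
\[
k^2\|\psi_\ell z\|_{L^2}^2+k^2\|P_{>N}z^\flat\|_{L^2}^2\lesssim k^{-\sigma}K\qtq{and}\|[\Delta,\chi]z\|_{L^2}\lesssim R^{-1}K^{\frac12}.
\]
On the support of $1-\chi$, the nonlinear term in \eqref{zeq} is a real multiple of $z$. The $L^2$ identity for $(1-\chi)z$ therefore gives
\[
k^2\|(1-\chi)z(s)\|_{L^2}^2\lesssim LR^{-2}\Sigma(s)+k^{-18}.
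\]

It remains to estimate $P_{\leq N}z^\flat$. We have $\cL z^\flat=f_1+f_2+f_3$, where
\begin{gather*}
f_1=(1-\psi_\ell)g-[\Delta,\psi_\ell]z,\qquad f_2=1_{\{|z|>1\}}\beta[F(w+z)-F(w)],\\
f_3=1_{\{|z|\leq1\}}\beta[F(w+z)-F(w)]+[\Delta,\chi]z-\chi\cE.
\end{gather*}
By Bernstein, Hardy, and Lemma~\ref{L:lens},
\begin{gather*}
\|P_{\leq N}f_1\|_{L^{\frac{2d}{d+2}}}^2\lesssim N^{d-2}\|f_1\|_{L^1}^2\lesssim(N\ell)^{d-2}(e^{4s}\mu+K),\\
\|f_3\|_{L^2}\lesssim R^{-1}K^{\frac12}+k^{-10}.
\end{gather*}
The function $f_2$ is symmetric, supported in $\Omega$, and $O(\beta|z|^{p+1})$. Testing against symmetric functions and using \eqref{2d}, we get
\[
\|P_{\leq N}f_2\|_{L^2}\lesssim N^{\frac p{p+2}}\|f_2\|_{L^{\frac{p+2}{p+1}}}\lesssim N^{\frac p{p+2}}\cP^{\frac{p+1}{p+2}}.
\]
We apply Strichartz in the variable $t=s/k$, placing $P_{\leq N}f_1$ in $L_t^2L_x^{\frac{2d}{d+2}}$ and the other terms in $L_t^1L_x^2$. Since $k(N\ell)^{d-2}\leq k^{-\sigma}$, the estimates above combine to give
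\[
k^2M\lesssim k^{-\sigma}(K+\mu+\Sigma)+LR^{-2}\Sigma+L(N^2\Sigma)^{\frac p{p+2}}\Sigma+k^{-18}.
\]
As $\omega$ is decreasing, $\Sigma(s)\leq\Xi(T)/\omega(s)$. Also $\int_{s_0}^T\omega^{-\frac p{p+2}}\lesssim L$, because $\frac{p+1}{p+2}<1$. Therefore
\[
k^2\cA[M]\lesssim_{C_*}\mu\bigl[L^Ck^{-\sigma}+L^2R^{-2}+L^2(N^2\mu)^{\frac p{p+2}}\bigr].
\]
This is $o(\mu)$, since $L/R\to0$ and $N^2\mu\leq k^{-\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}(ii)] Suppose that global solutions exist for infinitely many $k=k_n$. We rescale near the target by setting
\[
Z_k(s,y)=A^{-1}z(s,\ell y),\qquad g_k(s,y)=A^{-1}\ell^2g(s,\ell y),
\]
so that $K=\mu\|\nabla Z_k\|_{L^2}^2$. The function $g_k$ is supported in $\{2\leq|y|\leq3\}$. By Lemma~\ref{L:lens}(c) and $k\ell\to0$,
\begin{equation}\label{gk}
\partial_s^i[g_k-\lambda(s)\Delta\psi]=o(1)e^{2s}\quad(i=0,1),\qtq{where}\lambda(s)=c_0e^{2(p+1)s}.
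\end{equation}
In particular, Hardy's inequality gives
\begin{equation}\label{linear}
|\cG|+\int(|g|+|\partial_sg|)|z|\,dx\lesssim e^{2s}(\mu K)^{\frac12}.
\end{equation}

We first prove that $\Xi(0)\lesssim\mu$. Suppose that $\Xi(T)\leq C_*\mu$. We integrate by parts twice, using \eqref{Iprime}, Lemma~\ref{L:start}, and $\omega(T)=\omega'(T)=0$. This gives
\[
\cA[kV']=k^2\int_{s_0}^T\omega''I\,ds+2k\int_{s_0}^T\omega'\,\Im\int hg\bar z\,dx\,ds+O(k^{-\infty}).
\]
The first term is nonnegative. By \eqref{linear} and $\int|\omega'|^2\omega^{-1}e^{4s}\,ds\lesssim1$, the second is $O(k\ell^2(\mu\Xi)^{1/2})=o(\mu)$. We combine this with \eqref{virial}, \eqref{energy}, and Lemma~\ref{L:mass}, noting that $\cA[\int_{s_0}^sf]\leq2L\cA[f]$ for $f\geq0$. The result is
\begin{equation}\label{master}
c_\kappa\Xi(T)\leq\cA[\kappa\cJ+\cG]+o(\mu).
\end{equation}
Since $\int_s^T\omega\leq|s|\omega(s)$, estimate \eqref{linear} shows that
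\[
|\cA[\cJ]|+|\cA[\cG]|\lesssim\cA\bigl[\langle s\rangle e^{2s}(\mu K)^{\frac12}\bigr]\lesssim(\mu\,\Xi(T))^{\frac12}.
\]
Fixing $\kappa>16$ in \eqref{master}, we deduce that $\Xi(T)\leq C_1\mu$ for large $k$, with $C_1$ independent of $C_*$. Now $\Xi$ is continuous and $\Xi(s_0)=0$. Taking $C_*=2C_1$, we conclude that $\Xi(0)\leq C_1\mu$.

We now take $T=0$ and extend $Z_k$ by zero to $s<s_0$. Along a subsequence, $Z_k$ converges weakly to some $Z$ in $L^2((-\infty,0),\omega\,ds;\dot H^1)$. The bound on $\cA[\cP]$ gives
\[
\eps A^p\ell^2\,\cA\Bigl[\int\tau_0|Z_k|^{p+2}\,dy\Bigr]\lesssim1.
\]
By \eqref{strong}, $Z=0$ for $|y|<1$. For $1<|y|<1/\ell$, equation \eqref{zeq} reads
\[
\Delta Z_k+\ell^2(ik\partial_s+k^2-1)Z_k=g_k.
\]
Passing to the limit in distributions, we get $\Delta Z=\lambda(s)\Delta\psi$ for $|y|>1$. By uniqueness for the exterior Dirichlet problem in $\dot H^1$,
\[
Z(s,y)=\lambda(s)Z_*(y),\qquad Z_*=\psi-\min\{1,|y|^{2-d}\}.
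\]

Let $\Gamma=\|\nabla Z_*\|_{L^2}^2$. On the unit sphere, $Z_*$ vanishes and its exterior radial derivative is $d-2$. Integration by parts in $\{|y|>1\}$ thus gives
\[
\int Z_*\Delta\psi=-\Gamma,\qquad\int(y\cdot\nabla Z_*)\Delta\psi=\tfrac{d-2}2\Gamma-\tfrac12(d-2)^2|\mathbb S^{d-1}|.
\]
The quantities $\mu^{-1}\cA[\cJ]$ and $\mu^{-1}\cA[\cG]$ are real-linear functionals of $Z_k$, and by \eqref{gk} these functionals converge in norm. Set $c_1=\int_{-\infty}^0\omega|\lambda|^2\,ds>0$. Using $\int_{-\infty}^s\Re(\lambda'\bar\lambda)=\frac12|\lambda(s)|^2$, we find
\[
\mu^{-1}\cA[\cJ]\to\tfrac12c_1\Gamma,\qquad\mu^{-1}\cA[\cG]\to-c_1\bigl(8\Gamma+4(d-2)^2|\mathbb S^{d-1}|\bigr).
\]
Finally, \eqref{master} with $\kappa=16$ yields $0\leq-4c_1(d-2)^2|\mathbb S^{d-1}|$, a contradiction.
\end{proof}

\end{document}
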